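\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\calclayout
\newtheorem{theoremcounter}{Theorem Counter}[section]
\theoremstyle{plain}
\newtheorem{theorem}[theoremcounter]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theoremcounter]{Remark}
\newcommand{\bk}{\boldsymbol{k}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\QQ}{\mathbb{Q}}
\numberwithin{equation}{section}

\title[Deriving the MSW formula from one exchange relation]{Deriving the Maesaka--Seki--Watanabe formula from one exchange relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Maesaka--Seki--Watanabe formula, which writes a multiple harmonic sum as a discrete iterated integral.
Its two sides are coefficients of two finite products in noncommuting variables, and these products are compared by means of the relation $(a+b)a^{-1}b=ba^{-1}(a+b)$.
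The same argument proves Tsuruta's $q$-analogue.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
In 2024, Maesaka, Seki, and Watanabe found that the iterated integral expression of a multiple zeta value has an exact counterpart at every level of truncation.
\begin{theorem}[{MSW formula; Maesaka--Seki--Watanabe~\cite[Theorem~1.3]{MSW}}]\label{thm:MSW}
Let $N$ and $k_1,\dots,k_r$ be positive integers.
Put $k\coloneqq k_1+\cdots+k_r$ and
\[
J\coloneqq\{1,\ k_1+1,\ k_1+k_2+1,\ \dots,\ k_1+\cdots+k_{r-1}+1\}\subset\{1,\dots,k\}.
\]
Then
\begin{equation}\label{eq:MSW}
\sum_{0<m_1<\cdots<m_r<N}\frac{1}{m_1^{k_1}\cdots m_r^{k_r}}
=\sum_{\substack{0<n_1\leq\cdots\leq n_k<N\\ n_{j-1}<n_j\text{ for }j\in J\setminus\{1\}}}
\prod_{j\in J}\frac{1}{N-n_j}\prod_{j\notin J}\frac{1}{n_j}.
\end{equation}
\end{theorem}
This formula implies the dualities of both multiple zeta values and finite multiple zeta values \cite{MSW}.
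It has also been applied to the extended double shuffle relation \cite{Seki} and to the elimination of ones from indices \cite{HMSW}.

When $N$ increases by one, the left-hand side of \eqref{eq:MSW} merely acquires the terms with $m_r=N$.
On the right-hand side, every factor $1/(N-n_j)$ changes, so an induction on $N$ looks unpromising.
We show that the induction step becomes a three-line computation once all tuples $(k_1,\dots,k_r)$ are treated together.
The reason is that the sum of the two denominators $n$ and $N-n$ does not depend on $n$.

\section{Main result}
By an \emph{index} we mean a nonempty tuple $\bk=(k_1,\dots,k_r)$ of positive integers.
Following \cite{MSW}, we write $\zeta_{<N}(\bk)$ for the left-hand side of \eqref{eq:MSW} and $\zeta_{<N}^{\flat}(\bk)$ for the right-hand side.

The earlier proofs of Theorem~\ref{thm:MSW} that we know are of three kinds.
The original proof \cite[\S4]{MSW} uses the connected sum method of Seki--Yamamoto \cite{SekiYamamoto}.
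It introduces the connector $\binom{m}{n}/\binom{N}{n}$, establishes two telescoping identities for it, and passes from $\zeta_{<N+1}(\bk)$ to $\zeta_{<N+1}^{\flat}(\bk)$ through a family of mixed sums.
Variants and extensions are found in \cite[\S3]{Yamamoto}, \cite[\S2]{HMS}, and \cite{Tsuruta}, and a generating series version is in Bachmann's notes \cite[Theorem~4.11]{Bachmann}.
A second proof, by Hirose--Matsusaka--Seki \cite[\S3]{HMS}, deforms both sides by $r$ parameters and checks, in three cases for each side, that they satisfy the same difference equations.
A third, by Yamamoto \cite[\S5]{Yamamoto}, deduces the star version of the formula from an identity of Kawashima for infinite series \cite[Proposition~3.2]{Kawashima}, and then applies antipode relations.

The proof given here needs no connector, mixed sum, or deformation, and no summation identity has to be verified.
It uses only a generating series for each side.

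Let $\cR\coloneqq\QQ\langle\!\langle x,y\rangle\!\rangle$ be the ring of formal power series in two noncommuting variables.
For a positive integer $n$, put
\[
a_n\coloneqq n-x,\qquad b_n\coloneqq n+y.
\]
These are units of $\cR$; for instance, $a_n^{-1}=\sum_{l\geq1}x^{l-1}/n^{l}$.
For a positive integer $N$, define
\[
F_N\coloneqq\prod_{n=1}^{N-1}\bigl(1+ya_n^{-1}\bigr),\qquad
F_N^{\flat}\coloneqq\prod_{n=1}^{N-1}b_{N-n}a_n^{-1}.
\]
Throughout, the factors of a product are arranged from left to right in increasing order of $n$, and an empty product is $1$.

We write $f\equiv g$ if $f-g\in x\cR$.
If $f\equiv g$, then every word beginning with $y$ has the same coefficient in $f$ as in $g$, and $fh\equiv gh$ for all $h\in\cR$.
\begin{theorem}[Product form of the MSW formula]\label{thm:main}
For every positive integer $N$, we have $F_N\equiv F_N^{\flat}$.
\end{theorem}
Section~\ref{sec:deriving} obtains Theorem~\ref{thm:MSW} from Theorem~\ref{thm:main} by multiplying out the two products, and Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.
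Neither section uses any result from the literature.
Section~\ref{sec:extensions} records two further consequences of the computation.
\begin{remark}
Several ingredients are borrowed.
The encoding of indices by words in $x$ and $y$ is that of Hoffman \cite{Hoffman}, and $F_N$ is the standard noncommutative generating series of multiple harmonic sums (see, for example, \cite{CostermansMinh}).
Writing discrete iterated integrals as coefficients of a product is a form of path composition; compare Kawamura \cite[Corollary~3.11]{Kawamura}.
Differences with respect to $N$ of closely related sums are central to Hirose--Maesaka--Seki--Watanabe \cite{HMSW}, which builds on the MSW formula, and recurrences in $N$ for generating functions of finite $q$-sums appear in \cite{HMW}.
The exchange relation \eqref{eq:exchange} below is a rewriting of the familiar symmetry $u(u+v)^{-1}v=v(u+v)^{-1}u$ of the parallel sum \cite{AndersonDuffin}.
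What is new, to our knowledge, is the observation that this relation, applied to the product $F_N^{\flat}$, proves the formula.
\end{remark}

\section{Deriving the MSW formula}\label{sec:deriving}
\begin{proof}[Proof of Theorem~$\ref{thm:MSW}$ using Theorem~$\ref{thm:main}$]
Consider the word
\[
w\coloneqq yx^{k_1-1}\cdots yx^{k_r-1},
\]
whose $j$th letter is $y$ exactly when $j\in J$.
Since $ya_n^{-1}=\sum_{l\geq1}yx^{l-1}/n^l$, the coefficient of $w$ in $F_N$ is $\zeta_{<N}(\bk)$.

Since $\prod_{n=1}^{N-1}\frac{N-n}{n}=1$, we have
\begin{equation}\label{eq:expansion}
F_N^{\flat}=\prod_{n=1}^{N-1}\left(1+\frac{y}{N-n}\right)\left(1+\frac{x}{n}+\frac{x^2}{n^2}+\cdots\right).
\end{equation}
The $n$th factor supplies at most one $y$, with weight $1/(N-n)$, followed by any number of letters $x$, each with weight $1/n$.
A way of forming $w$ is therefore a sequence $0<n_1\leq\cdots\leq n_k<N$, where the $j$th letter is taken from the $n_j$th factor, subject only to the condition that each $y$ is the first letter taken from its factor.
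This condition says that $n_{j-1}<n_j$ for $j\in J\setminus\{1\}$.
Hence the coefficient of $w$ in $F_N^{\flat}$ is $\zeta_{<N}^{\flat}(\bk)$.

As $w$ begins with $y$, the two coefficients agree by Theorem~\ref{thm:main}.
\end{proof}
For example, take $N=3$ and $\bk=(2)$.
The word $yx$ can be shared between the two factors of \eqref{eq:expansion} as $yx\cdot1$, $y\cdot x$, or $1\cdot yx$.
The weights are $\frac12$, $\frac14$, and $\frac12$, and their sum is $1+\frac14=\zeta_{<3}(2)$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
The idea is to replace the leftmost factor $N+y$ of $F_{N+1}^{\flat}$ by $N-x+y$ and then to move it to the right.
\begin{proof}[Proof of Theorem~$\ref{thm:main}$]
We use induction on $N$, starting from $F_1=F_1^{\flat}=1$.
Put $c\coloneqq N-x+y$.
For $0<n<N$ we have $c=a_n+b_{N-n}$, which gives the \emph{exchange relation}
\begin{equation}\label{eq:exchange}
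c\cdot a_n^{-1}b_{N-n}=b_{N-n}+b_{N-n}a_n^{-1}b_{N-n}=b_{N-n}a_n^{-1}\cdot c.
\end{equation}
Using first $b_N\equiv c$, then \eqref{eq:exchange} for $n=1,\dots,N-1$, and finally $c=a_N+y$, we get
\begin{equation}\label{eq:step}
\begin{aligned}
F_{N+1}^{\flat}&=b_N\,(a_1^{-1}b_{N-1})\cdots(a_{N-1}^{-1}b_1)\,a_N^{-1}\\
&\equiv c\,(a_1^{-1}b_{N-1})\cdots(a_{N-1}^{-1}b_1)\,a_N^{-1}\\
&=(b_{N-1}a_1^{-1})\cdots(b_1a_{N-1}^{-1})\,c\,a_N^{-1}
=F_N^{\flat}\bigl(1+ya_N^{-1}\bigr).
\end{aligned}
\end{equation}
Thus $F_N^{\flat}\equiv F_N$ implies $F_{N+1}^{\flat}\equiv F_N(1+ya_N^{-1})=F_{N+1}$.
\end{proof}

\section{An exact form and a $q$-analogue}\label{sec:extensions}
The congruence in Theorem~\ref{thm:main} discards the words beginning with $x$.
Their coefficients in $F_N^{\flat}$ are the discrete iterated integrals whose first factor is $1/n_1$.
The following equality expresses these, too, in terms of multiple harmonic sums.
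\begin{theorem}\label{thm:exact}
For every positive integer $N$, we have
\[
F_N^{\flat}(x,y)=F_N(-y,-x)^{-1}F_N(x,y).
\]
\end{theorem}
\begin{proof}
The second line of \eqref{eq:step} equals $cb_N^{-1}F_{N+1}^{\flat}$, and $c=b_N-x$.
Therefore
\[
\bigl(1-xb_N^{-1}\bigr)F_{N+1}^{\flat}=F_N^{\flat}\bigl(1+ya_N^{-1}\bigr).
\]
Multiply on the left by the unit $G_N\coloneqq F_N(-y,-x)=\prod_{n=1}^{N-1}(1-xb_n^{-1})$.
This gives $G_{N+1}F_{N+1}^{\flat}=G_NF_N^{\flat}(1+ya_N^{-1})$, and hence $G_NF_N^{\flat}=F_N$ by induction.
\end{proof}
Next, let $q$ be an indeterminate and put $[n]\coloneqq(1-q^n)/(1-q)$.
Tsuruta proved the following by means of a $q$-binomial connector.
\begin{theorem}[{Tsuruta~\cite[Theorem~1.2]{Tsuruta}}]
In the notation of Theorem~$\ref{thm:MSW}$, we have
\[
\sum_{0<m_1<\cdots<m_r<N}\prod_{i=1}^r\frac{q^{(k_i-1)m_i}}{[m_i]^{k_i}}
=\sum_{\substack{0<n_1\leq\cdots\leq n_k<N\\ n_{j-1}<n_j\text{ for }j\in J\setminus\{1\}}}
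\prod_{j\in J}\frac{1}{[N-n_j]}\prod_{j\notin J}\frac{q^{n_j}}{[n_j]}.
\]
\end{theorem}
\begin{proof}
Work over $\QQ(q)$, and define $F_N$ and $F_N^{\flat}$ as before, but with
\[
a_n\coloneqq[n]-q^nx,\qquad b_n\coloneqq[n]+y.
\]
Since $a_n^{-1}=\sum_{l\geq1}q^{(l-1)n}x^{l-1}/[n]^l$ and $\prod_{n=1}^{N-1}[N-n]/[n]=1$, the expansions in Section~\ref{sec:deriving} identify the two sides with the coefficients of $w$ in $F_N$ and $F_N^{\flat}$.
Put $c\coloneqq[N]-q^Nx+y$.
For $0<n<N$ we have $c=q^{N-n}a_n+b_{N-n}$, so that
\[
c\cdot a_n^{-1}b_{N-n}=q^{N-n}b_{N-n}+b_{N-n}a_n^{-1}b_{N-n}=b_{N-n}a_n^{-1}\cdot c.
\]
We still have $b_N\equiv c$ and $c=a_N+y$.
Hence \eqref{eq:step} holds unchanged, and $F_N\equiv F_N^{\flat}$ follows by induction.
\end{proof}

\end{document}
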